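\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}_{d-1}}
\newcommand{\tG}{\mathtt{G}}

\title{The point of closest reach of the stable process\\ without excursion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Rivero and Satitkanitkul used a radial excursion theory to find the law of the point at which an isotropic stable process in $\RR^d$, $d\geq2$, comes closest to the origin. We give a short proof of their formula by a symmetry argument. For the process issued from $x$, the classical entrance law of a centred ball becomes rotation invariant when multiplied by $|x-y|^d$. The point of closest reach is an almost sure limit of entrance points, and its law inherits this property. It is therefore determined by its radial part, which is classical too.
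\end{abstract}

\section{Introduction and main result}

Fix $d\geq 2$ and $\alpha\in(0,2)$. Let $X=(X_t:t\geq0)$ be the L\'evy process in $\RR^d$ with characteristic exponent $\Psi(z)=|z|^\alpha$, and write $\PP_x$ for its law when issued from $x$. This process is self-similar and isotropic: for every $c>0$ and every orthogonal matrix $U$,
\begin{equation}\label{sym}
(cUX_{c^{-\alpha}t}:t\geq0)\ \text{ under $\PP_x$ has law }\ \PP_{cUx}.
\end{equation}
It is also transient, so that $|X_t|\to\infty$ almost surely. Put
\[
m=\inf_{t\geq0}|X_t|,\qquad
\tG(t)=\sup\Big\{s\leq t:|X_s|=\inf_{u\leq s}|X_u|\Big\},\qquad
\tG(\infty)=\lim_{t\to\infty}\tG(t).
\]
When $x\neq 0$, the infimum $m$ is attained at time $\tG(\infty)$ and at no other time (see Lemma~\ref{path}). The position $X_{\tG(\infty)}$ is called the point of closest reach to the origin. Our purpose is to give an elementary proof of the following result of Kyprianou, Rivero and Satitkanitkul \cite[Theorem~1.1]{Deep3}.

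\begin{theorem}[Point of closest reach]\label{main}
For every $x\in\RR^d\setminus\{0\}$,
\[
\PP_x(X_{\tG(\infty)}\in\dd y)=\pi^{-d/2}\frac{\Gamma(d/2)^2}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)}\,
\frac{(|x|^2-|y|^2)^{\alpha/2}}{|x-y|^d\,|y|^\alpha}\,\dd y,\qquad 0<|y|<|x|.
\]
\end{theorem}

The corresponding problem in one dimension had been solved in \cite{Deep2}. The point of closest reach has since been used to condition $X$ to approach a subset of a sphere \cite{KPS}, and as the splitting point in a path decomposition of Williams type \cite{KMR}. An analogue for half-spaces was obtained in \cite{KMP}, again by excursion theory. The monograph \cite{KP} gives an account of the surrounding theory.

The only earlier proof of Theorem~\ref{main} that we know is the one devised in \cite{Deep3}. It represents $X$ through a Markov additive process and constructs an exit system for the excursions from the radial minimum. This identifies the required law with the potential of a ladder process. The potential is then differentiated in the radial direction by means of two uniform estimates on thin shells \cite[Lemmas~3.1 and~3.2]{Deep3}. The first of these relies on the explicit Wiener--Hopf factorisation of the L\'evy process underlying $|X|$.

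None of these steps is needed here. We keep only two classical identities, which are also inputs to the proof in \cite{Deep3}. For $r>0$ let $\tau_r=\inf\{t>0:|X_t|<r\}$, so that $\{\tau_r<\infty\}=\{m<r\}$, and set
\[
C_{\alpha,d}=\pi^{-(d/2+1)}\Gamma(d/2)\sin(\pi\alpha/2),\qquad
D_{\alpha,d}=\frac{\Gamma(d/2)}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)}.
\]

\begin{theorem}[Blumenthal--Getoor--Ray \cite{BGR}]\label{BGRthm}
For $0<r<|x|$,
\begin{equation}\label{entrance}
\PP_x(X_{\tau_r}\in\dd y,\ \tau_r<\infty)
=C_{\alpha,d}\left(\frac{|x|^2-r^2}{r^2-|y|^2}\right)^{\alpha/2}\frac{\mathbf{1}(|y|<r)}{|x-y|^{d}}\,\dd y
\end{equation}
and
\begin{equation}\label{escape}
\PP_x(\tau_r=\infty)=D_{\alpha,d}\int_0^{(|x|^2/r^2)-1}(1+u)^{-d/2}u^{\alpha/2-1}\,\dd u.
\end{equation}
\end{theorem}

The idea of the proof is as follows. In \eqref{entrance}, the direction of $y$ appears only in the factor $|x-y|^{-d}$, and this factor is the same for every $r$. By isotropy, a condition on how close the process comes to the origin after time $\tau_r$ multiplies the density by a function of $|y|$ alone. We may therefore take $r$ to be the first point of a fine grid above $m$, and the law of $X_{\tau_r}$ is still $|x-y|^{-d}$ times a rotation invariant measure. Refining the grid gives the same property for $X_{\tG(\infty)}$, and \eqref{escape} identifies the invariant measure.

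\begin{rem}
Several ingredients have precedents. The law of $m$ is read off from \eqref{escape} in \cite[Remark~1.1]{Deep3}, and the computation in \cite[Section~3]{Deep3} also begins by conditioning on first entrance into a ball. The authors of that paper report in their Remark~1.2 that they tried a direct passage to the limit and found it hard to justify. Discretising the value of a minimum in order to use the strong Markov property is a familiar device in the theory of path decompositions; cf.\ Millar \cite{Millar78}. The feature of \eqref{entrance} that we exploit has a flat counterpart in the proof of \cite[Theorem~3]{KMP}: given its normal component, the entrance point of a half-space has a Cauchy law, whatever the value of $\alpha$.

What we add is to take the limit along the path, over all shells at once, and to carry only a symmetry through it. No density has to converge, and so nothing has to be estimated.
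\end{rem}

Section~\ref{radial} records the law of $m$ and checks that the point of closest reach is well defined. Theorem~\ref{main} is proved in Section~\ref{proofsec}.

\section{The radial minimum}\label{radial}

Let $x\neq0$. Since $\PP_x(m\geq r)=\PP_x(\tau_r=\infty)$, differentiating \eqref{escape} gives
\begin{equation}\label{lawm}
\PP_x(m\in\dd r)=2D_{\alpha,d}\,|x|^{2-d}\,r^{d-\alpha-1}(|x|^2-r^2)^{\alpha/2-1}\,\dd r,\qquad 0<r<|x|.
\end{equation}
By the beta integral, the right-hand side has total mass one. In particular, $0<m<|x|$ almost surely and the law of $m$ has no atoms.

The next lemma is of a standard kind, and we prove it only to keep the paper self-contained. The argument is the usual one for the minimum of a real L\'evy process; cf.\ \cite{Millar77} and \cite[Chapter~VI]{Bertoin}. We set $X_{0-}=X_0$ and call a time $t\geq 0$ \emph{minimising} if $|X_t|\wedge|X_{t-}|=m$.

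\begin{lemma}\label{path}
Let $x\neq0$. Then, $\PP_x$-almost surely, there is exactly one minimising time $T$, and $X$ is continuous at $T$. Consequently $\tG(\infty)=T$, $|X_{\tG(\infty)}|=m$ and
\begin{equation}\label{limit}
\lim_{r\downarrow m}X_{\tau_r}=X_{\tG(\infty)}.
\end{equation}
\end{lemma}

\begin{proof}
A minimising time exists because the path is c\`adl\`ag and $|X_t|\to\infty$. If there were two, a rational $q$ strictly between them would satisfy $\inf_{t\leq q}|X_t|=\inf_{t\geq q}|X_t|$. This has probability zero by the Markov property at $q$, since $m$ has no atoms under $\PP_{X_q}$.

We turn to continuity. For $y\neq0$, scaling gives $\PP_y(|X_t|<|y|)\to1/2$ as $t\downarrow0$, so $\PP_y(\tau_{|y|}=0)=1$ by Blumenthal's zero--one law. Fix $q\in\mathbb{N}$. The jump times are exhausted by a sequence of stopping times, so the strong Markov property shows that, almost surely, no jump during $(0,q)$ ends at a point of norm $\inf_{t\leq q}|X_t|$. By the duality lemma \cite[Lemma~II.2]{Bertoin} and symmetry, $(X_{(q-t)-}-X_q:t\leq q)$ and $(X_t:t\leq q)$ have the same law under $\PP_0$. Hence time reversal on $[0,q]$ preserves the measure $\int_{\RR^d}\PP_x\,\dd x$, and for almost every $x$, $\PP_x$-almost surely, no jump during $(0,q)$ starts at such a point either. As $q$ is arbitrary, $\PP_x(X_{T-}\neq X_T)=0$ for almost every $x$. By \eqref{sym}, this probability is the same for all $x\neq0$.

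It follows that $|X_T|=m$ and that $\tG(t)=T$ for $t\geq T$. Finally, $m\leq|X_{\tau_r}|\leq r$ for $r>m$. As $r\downarrow m$, the times $\tau_r\leq T$ therefore increase to a minimising time, which must be $T$. This gives \eqref{limit}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Fix $x\neq0$ and write $Y=X_{\tG(\infty)}$. Let $\sigma$ be the uniform probability measure on the unit sphere $\Sph$. For $n\geq2$, put $r_k=k|x|/n$, $0\leq k\leq n$, and define
\[
Y_n=X_{\tau_{r_k}}\quad\text{on the event }\{r_{k-1}\leq m<r_k\},\qquad 1\leq k\leq n.
\]
Then $|Y_n|\leq|x|$, and $Y_n\to Y$ almost surely by \eqref{limit}.

The event $\{r_{k-1}\leq m<r_k\}$ occurs precisely when $\tau_{r_k}<\infty$ and $|X_t|\geq r_{k-1}$ for all $t\geq\tau_{r_k}$. Hence, for bounded continuous $f:\RR^d\to\RR$, the strong Markov property at $\tau_{r_k}$ and \eqref{entrance} give
\begin{align}
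&\EE_x\big[|x-Y_n|^d f(Y_n);\ m<r_{n-1}\big]\notag\\
&\qquad=C_{\alpha,d}\sum_{k=1}^{n-1}\int_{|y|<r_k}f(y)
\left(\frac{|x|^2-r_k^2}{r_k^2-|y|^2}\right)^{\alpha/2}\PP_y(m\geq r_{k-1})\,\dd y.
\label{key}
\end{align}
By isotropy, everything that multiplies $f(y)$ on the right depends on $y$ only through $|y|$. So \eqref{key} keeps its value when $f$ is replaced by its spherical average
\[
\bar f(y)=\int_{\Sph}f(|y|\theta)\,\sigma(\dd\theta),
\]
which is again bounded and continuous. Now let $n\to\infty$ on the left of \eqref{key}. Since $m<|x|$ almost surely, bounded convergence yields
\[
\EE_x\big[|x-Y|^df(Y)\big]=\EE_x\big[|x-Y|^d\bar f(Y)\big]
=\int_{(0,|x|)}\lambda(\dd r)\int_{\Sph}f(r\theta)\,\sigma(\dd\theta),
\]
where $\lambda(\dd r)=\EE_x[|x-Y|^d;\,|Y|\in\dd r]$. Finite measures are determined by their integrals against bounded continuous functions, so
\begin{equation}\label{product}
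\PP_x\big(|Y|\in\dd r,\ Y/|Y|\in\dd\theta\big)=|x-r\theta|^{-d}\,\lambda(\dd r)\,\sigma(\dd\theta),\qquad 0<r<|x|,\ \theta\in\Sph.
\end{equation}

It remains to find $\lambda$. The classical Poisson kernel has unit mass, that is,
\[
\int_{\Sph}|\theta-w|^{-d}\,\sigma(\dd\theta)=\frac{1}{1-|w|^2},\qquad |w|<1;
\]
see \cite[Chapter~1]{ABR}. Take $w=rx/|x|^2$, for which $|x-r\theta|=|x|\,|\theta-w|$. Integrating \eqref{product} over $\theta$ and recalling that $|Y|=m$, we obtain
\[
\PP_x(m\in\dd r)=\frac{|x|^{2-d}}{|x|^2-r^2}\,\lambda(\dd r).
\]
Comparison with \eqref{lawm} shows that
\[
\lambda(\dd r)=2D_{\alpha,d}\,r^{d-\alpha-1}(|x|^2-r^2)^{\alpha/2}\,\dd r.
\]
In polar coordinates $y=r\theta$, we have $2r^{d-1}\,\dd r\,\sigma(\dd\theta)=\pi^{-d/2}\Gamma(d/2)\,\dd y$. Thus \eqref{product} reads
\[
\PP_x(Y\in\dd y)=\pi^{-d/2}\,\Gamma(d/2)\,D_{\alpha,d}\,
\frac{(|x|^2-|y|^2)^{\alpha/2}}{|x-y|^d\,|y|^\alpha}\,\dd y,\qquad 0<|y|<|x|,
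\]
and the theorem is proved.\hfill$\square$

\begin{rem}
The proof accounts for the resemblance between Theorem~\ref{main} and \eqref{entrance}, which was pointed out in \cite[Remark~1.2]{Deep3}. Given that its norm is $r$, an entrance point of a centred ball has a direction with law $(1-|w|^2)|\theta-w|^{-d}\sigma(\dd\theta)$, where $w=rx/|x|^2$. By \eqref{product}, so does the point of closest reach. This is the exit law from the unit ball of a Brownian motion issued from $w$. The index $\alpha$ enters only through the law of the norm.
\end{rem}

\end{document}
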